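\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Mixing for the stochastic LLG equation]{Unique ergodicity and exponential mixing for the stochastic Landau--Lifshitz--Gilbert equation with finite-dimensional noise}
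\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic Landau--Lifshitz--Gilbert equation on a bounded interval, driven by finitely many Brownian motions, possibly only one. For analytic noise profiles satisfying two explicit generic conditions we prove a dichotomy. Either some configuration is at rest under both the drift and the noise, or the equation has a unique invariant measure, which is exponentially mixing and charges every nonempty open set. The result holds for every length, damping and quadratic anisotropy, and for every noise intensity below an explicit threshold, which is infinite for isotropic noise. As a consequence, a single scalar Brownian motion can make a ferromagnetic needle reverse its magnetisation infinitely often, from every initial state. The proof is based on the action of the noise by M\"obius transformations of the sphere.
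\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Stochastic partial differential equations with values in a manifold go back to Funaki \cite{Fu}. A basic example from physics is the Landau--Lifshitz--Gilbert (LLG) equation with the random field proposed by Brown \cite{Br}. A configuration of a ferromagnetic wire $\cO=(0,L)$ is an element of
\[\cM=\{u\in H^1(\cO;\R^3):\ |u(x)|=1\text{ for all }x\}.\]
Its energy is $\frac12\int_\cO(|u_x|^2+\beta f(u)\cdot u)\,dx$, where $\beta\ge0$ and $f(y)=(y\cdot f_2)f_2+(y\cdot f_3)f_3$ for two fixed vectors $f_2,f_3$. Given a damping constant $\alpha>0$, put
\[\mathcal H(u)=u_{xx}-\beta f(u),\qquad G(y)h=y\times h-\alpha\,y\times(y\times h).\]
The subject of this paper is the equation
\begin{equation}\label{llg}
dM=G(M)\mathcal H(M)\,dt+\sqrt\varepsilon\sum_{j=1}^NG(M)h_j\circ dW_j,\qquad M_x|_{\partial\cO}=0,\qquad M_0=u\in\cM .
\end{equation}
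Here $W_1,\dots,W_N$ are independent real Brownian motions and $h_j:[0,L]\to\R^3$ are given profiles.

Kohn, Reznikoff and Vanden-Eijnden \cite{KRV} analysed thermal switching for a spatially uniform magnetisation and pointed to the nonuniform case as open. Brze\'zniak, Goldys and Jegaraj \cite{BGJ} proved that \eqref{llg} is well posed and satisfies a large deviations principle on bounded time intervals. For three constant, linearly independent profiles they deduced that reversal has positive probability. Recently Brze\'zniak, Gu and Li \cite{BGL} obtained an Arrhenius law for exit times when the noise acts on all Fourier modes.

These results leave open whether the wire reaches a statistical equilibrium that is independent of its initial state. Ergodicity for finitely many spins was studied by Neklyudov and Prohl \cite{NP}; see also \cite{BBNP}. For the partial differential equation, the closest work is that of Gussetti \cite{Gu}, in which the noise enters the precession term only. She constructed invariant measures, proved uniqueness for spatially constant noise and small anisotropy, and asked how many invariant measures there are when the noise depends on $x$. In the case she settled, the stationary solutions are constant in space. We know of no earlier uniqueness result for space-dependent finite-dimensional noise.

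The general theory does not answer this question. The hypoellipticity theory of Hairer and Mattingly \cite{HM06,HM11} concerns semilinear equations with additive noise. The H\"ormander theorem of Gerasimovi\v cs and Hairer \cite{GeH} allows multiplicative noise, but it is also semilinear and concerns finite-dimensional projections of the law. Equation \eqref{llg} is quasilinear and constrained, and its noise is multiplicative. Moreover, the number of unstable directions of its drift can be arbitrarily large compared with $N$.

We now describe our result. Except in Section \ref{s:prec}, the profiles are assumed to extend to real-analytic, even, $2L$-periodic functions on $\R$. Finite combinations of the modes $\cos(k\pi x/L)$ are the main example. We make three assumptions.
\begin{itemize}
\item[(H1)] Some linear combination of $h_1,\dots,h_N$ has no zero in $[0,L]$.
\item[(H2)] Write the Gram matrix as $(h_i\cdot h_j)_{i,j}=\sum_{k\ge0}Q_k\cos(k\pi x/L)$. The set of $k\ge1$ with $Q_k\neq0$ is nonempty and has greatest common divisor $1$.
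\item[(H3)] We have $\varepsilon>0$ and $\varepsilon\alpha\Lambda L^2<2\pi^2$, where
\[\Lambda=\max_{x\in[0,L],\,|y|=1}\ \sum_{j=1}^N\big(3(h_j(x)\cdot y)^2-|h_j(x)|^2\big).\]
\end{itemize}
Condition (H3) holds for all small $\varepsilon$. It holds for every $\varepsilon>0$ if the noise is isotropic, that is, if $\sum_jh_j(x)\otimes h_j(x)$ is a multiple of the identity for each $x$. Call $u\in\cM$ a \emph{trap} if it is a stationary solution of the deterministic equation and $u\times h_j=0$ for all $j$. If $u$ is a trap, then so is $-u$, and $\delta_u$, $\delta_{-u}$ are both invariant. This obstruction to uniqueness is known \cite{BBNP,Gu}. Theorems \ref{t:mix} and \ref{t:supp} show that it is the only one.

\begin{quote}
\emph{Under {\rm(H1)--(H3)}, equation \eqref{llg} has a unique invariant probability measure if and only if it has no trap. In that case the law of every solution converges to this measure exponentially fast, and the support of the measure is all of $\cM$.}
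\end{quote}

The case $N=1$ is included. Indeed, almost every cosine polynomial $h_1$ of a given positive degree satisfies (H1) and (H2) and has no trap. Some condition like (H2) is needed, and constant profiles do not satisfy it; see Remark \ref{r:hyp}. Condition (H3) is used only to control the energy, and we do not know whether it can be removed.

Section \ref{s:prel} contains moment estimates. In Section \ref{s:path} we remove the noise by a stochastic flow of M\"obius transformations. This is a transformation of Doss--Sussmann type; its analogue for rotations was used in \cite{GLT,BMM}.

Section \ref{s:strong} contains the main new mechanism. Write a nonvanishing combination of the profiles as $\psi n$ with $|n|=1$. In a stereographic coordinate centred at $n$, the flow of the corresponding noise field is multiplication by $e^{-r(\alpha+i)\psi}$. Conjugating the drift by this flow produces one term proportional to $e^{r(\alpha+i)\psi}$, and all other terms grow at most like $r^2$. Damping makes the first term large and precession makes it oscillate. A theorem of Landau on Laplace transforms then allows us to extract infinitely many directions from it, even when only an inequality is known.

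In Section \ref{s:horm} we deduce that the derivative of the solution with respect to the noise almost surely has dense range. As in \cite{FS,GeH}, the roughness of Brownian paths takes the place of It\^o calculus for the anticipating adjoint process.

In Section \ref{s:mix} we derive exponential mixing. The use of dense range in place of quantitative Malliavin bounds follows Kuksin, Nersesyan and Shirikyan \cite{KNS}, who treated bounded noise. A polynomial mixing criterion for white noise, based on dense range and finitely many Cameron--Martin shifts, was given by Liu, Lu and Shi \cite{LLS}. We give a direct proof adapted to \eqref{llg}.

In Section \ref{s:supp} we identify the support, by combining Section \ref{s:strong} with an exterior normal argument in the spirit of Bony \cite{Bo}. In Section \ref{s:appl} we apply the results to magnetisation reversal, and we answer the question of \cite{Gu} for monotone profiles.

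\subsection{Notations}
We write $\LL^p=L^p(\cO;\R^3)$ and $\HH^k=H^k(\cO;\R^3)$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The operator $A=-\partial_x^2$ carries Neumann conditions, and $\cM$ carries the $\HH^1$ metric. A function on $[0,L]$ is called \emph{even} if it extends to a smooth, even, $2L$-periodic function on $\R$. The letter $C$ denotes constants that may depend on the parameters of the equation.

\section{Preliminaries}\label{s:prel}

We absorb $\sqrt\varepsilon$ into the profiles, so that $\varepsilon=1$. In this section and the next we use only (H3) and the evenness of the profiles. Put
\[X_0(u)=F(u)=\alpha u_{xx}+u\times u_{xx}+\alpha|u_x|^2u-\beta G(u)f(u),\qquad X_j(u)=G(u)h_j\quad(1\le j\le N).\]
On $\cM\cap D(A)$ we have $F(u)=G(u)\mathcal H(u)$.

\begin{theorem}[{\cite[Sections 3--5]{BGJ}}]\label{t:wp}
For each $u\in\cM$, equation \eqref{llg} has a pathwise unique solution $M^u$ with paths in $C([0,T];\cM)\cap L^2(0,T;D(A))$ for all $T$. It is an adapted, measurable function of $W$.
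\end{theorem}

This is written in \cite{BGJ} for three profiles, some of which may vanish; their number plays no role in the proof. Let $P_t$ be the transition semigroup, and let $\Phi_t$ be the flow of the equation without noise. For $c\in L^2(0,1;\R^N)$, let $M^{u,c}$ be the solution on $[0,1]$ with $W$ replaced by $W+\int_0^\cdot c$. By the Cameron--Martin theorem, the laws of $M^{u,c}$ and $M^u$ are equivalent.

Set
\[\cE(u)=\tfrac12\|u_x\|^2,\qquad\cD(u)=\|u\times u_{xx}\|^2,\qquad\cM_R=\{u\in\cM:\cE(u)\le R\}.\]
The set $\cM_R$ is compact in $\LL^2$. For $u\in\cM\cap D(A)$, the function $u\times u_x$ vanishes on $\partial\cO$, has modulus $|u_x|$ and has derivative $u\times u_{xx}$. Hence (compare \cite{Gu})
\begin{equation}\label{poinc}
\|u_x\|^2\le\frac{L^2}{\pi^2}\cD,\qquad\|u_x\|_{\LL^\infty}^2\le L\cD,\qquad\|u_{xx}\|^2=\cD+\|u_x\|_{\LL^4}^4\le(1+2L\cE)\cD .
\end{equation}

\begin{lemma}\label{l:exp}
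There are $a,b,\eta_0,C>0$ such that, for $0\le\eta\le\eta_0$, $t\le1$, $\|c\|_{L^2}\le1$ and $M=M^{u,c}$,
\[\E\exp\Big(\eta\cE(M_t)+\eta a\int_0^t\cD(M_s)\,ds\Big)\le C\exp\big(\eta e^{-bt}\cE(u)\big).\]
\end{lemma}

\begin{proof}
Along the pointwise flow $\partial_ru=G(u)h$ we have
\[\partial_r\tfrac12|u_x|^2=-\alpha(u\cdot h)|u_x|^2+u_x\cdot G(u)h',\qquad\partial_r(u\cdot h)=\alpha\big(|h|^2-(u\cdot h)^2\big).\]
Therefore
\begin{equation}\label{second}
\partial_r^2\tfrac12|u_x|^2=\alpha^2\big(3(u\cdot h)^2-|h|^2\big)|u_x|^2+O(1+|u_x|).
\end{equation}
Apply the It\^o formula of \cite{Pa} to $\cE(M)$. The It\^o and Stratonovich corrections add up to one half of the integral of \eqref{second}, summed over $h=h_j$. The drift $F$ contributes $-\alpha\cD+O(\cD^{1/2})$, and $|\langle u_{xx},X_j(u)\rangle|\le C\cD^{1/2}$ for $j\ge1$. By \eqref{poinc} and (H3) there is $a_0>0$ such that
\begin{equation}\label{energy}
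d\cE\le\big(-3a_0\cD+C(1+|c|^2)\big)dt+d\mathsf m,\qquad d\langle\mathsf m\rangle\le C\cD\,dt,
\end{equation}
where $\mathsf m$ is a local martingale. Choose $b>0$ with $b\cE\le a_0\cD$, and put $\omega(s)=e^{b(s-t)}$. Then
\[\cE(M_t)+a_0\int_0^t\omega\cD\,ds\le e^{-bt}\cE(u)+C+\Big[\int_0^t\omega\,d\mathsf m-a_0\int_0^t\omega\cD\,ds\Big].\]
For small $\eta$, the exponential of $\eta$ times the bracket is bounded by a stochastic exponential, so its mean is at most $1$. Take $a=a_0e^{-b}$.
\end{proof}

For $\gamma\in(0,\frac12)$ define
\[V(u)=e^{\eta_0\cE(u)/4},\qquad d(u,v)=\|u-v\|^\gamma\big(V(u)+V(v)\big).\]
Lemma \ref{l:exp} gives, for $k=1,2$,
\begin{equation}\label{lyap}
P_1V^k\le\tfrac12V^k+C,\qquad\sup_{t\ge0}P_tV^k\le CV^k .
\end{equation}

\begin{lemma}\label{l:holder}
If $\gamma$ is small enough, there is $\theta<1$ such that, for $u,v\in\cM$ and $\|c\|_{L^2}\le1$,
\[\big(\E\,d(M^u_1,M^{v,c}_1)^2\big)^{1/2}\le C\big(\|u-v\|+\|c\|_{L^2}\big)^\gamma\big(V(u)+V(v)\big)^\theta .\]
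\end{lemma}

\begin{proof}
Write $M=M^u$, $M'=M^{v,c}$, $z=M-M'$ and $\bar\cD=\cD(M)+\cD(M')$. Since $M\times M_{xx}=(M\times M_x)_x$, we have
\[\langle z,M\times M_{xx}-M'\times M'_{xx}\rangle=-\langle z_x,z\times M_x\rangle .\]
By \eqref{poinc}, this term and $\langle z,|M_x|^2M-|M'_x|^2M'\rangle$ are bounded by $C\bar\cD^{1/2}\|z\|\|z_x\|+C\bar\cD\|z\|^2$. The Laplacian contributes $-\alpha\|z_x\|^2$, and the other coefficients are Lipschitz on the sphere. Thus
\[d\|z\|^2\le C(1+\bar\cD)\|z\|^2dt+C|c|^2dt+d\mathsf m,\qquad d\langle\mathsf m\rangle\le C\|z\|^4dt .\]
We may assume that $\delta=\|u-v\|+\|c\|_{L^2}>0$. The It\^o formula for $\log(\|z\|^2+\delta^2)$ gives
\begin{equation}\label{stab}
\|z_t\|^2\le C\delta^2\exp\Big(C\int_0^1\bar\cD\,ds+\tilde{\mathsf m}_t\Big),\qquad t\le1,
\end{equation}
where $\tilde{\mathsf m}$ is a martingale with $\langle\tilde{\mathsf m}\rangle_1\le C$. For small $\gamma$, the H\"older inequality and Lemma \ref{l:exp} now give
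\[(\E\|z_1\|^{4\gamma})^{1/4}\le C\delta^\gamma e^{C\gamma(\cE(u)+\cE(v))},\qquad\big(\E(V(M_1)+V(M'_1))^4\big)^{1/4}\le C(V(u)+V(v))^{e^{-b}}.\]
Multiply these bounds and take $\gamma$ small.
\end{proof}

We fix such a $\gamma$ from now on. We shall also use a standard recurrence criterion.

\begin{lemma}\label{l:rec}
Let a Markov kernel $P$ satisfy $PU\le\frac12U+C_0$, where $U\ge1$. Let $O$ be a measurable set such that for every $R$ there is $k\ge1$ with $\inf_{U(z)\le R}P^k(z,O)>0$. Then the hitting time $\tau$ of $O$ satisfies $\PP_z(\tau>l)\le Ce^{-\kappa l}U(z)$ for some $C,\kappa>0$.
\end{lemma}

\begin{proof}
Take $R=8C_0$, and let $p$ be the corresponding infimum. Let $\tilde P$ be the kernel killed on entering $O$, and put $\tilde U=U+4C_0/p$. Considering $\{U\le R\}$ and $\{U>R\}$ separately, we find $\tilde P^k\tilde U\le\theta\tilde U$ with $\theta<1$. Now iterate.
\end{proof}

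\section{The pathwise form of the equation}\label{s:path}

A \emph{field} $Z$ assigns to a configuration $u$ a vector $Z(u)(x)\perp u(x)$, which depends on $x$, $u(x)$, $u_x(x)$ and $u_{xx}(x)$. It is \emph{conformal} if
\[Z(u)=u\times a+b-(b\cdot u)u\]
for continuous $a,b:[0,L]\to\R^3$. The fields $X_1,\dots,X_N$ are conformal. We identify a conformal field with the matrix function $(y_0,y)\mapsto(b\cdot y,\,y_0b+y\times a)$, which takes values in $\mathfrak{so}(1,3)$. The group $SO^+(1,3)$ permutes the lines $\R(1,y)$ with $|y|=1$. In this way it acts on the sphere by M\"obius transformations, and $e^{rZ}$ is the flow of $Z$.

Let $\mathcal A$ be the algebra of $g\in H^3(\cO;\R^{4\times4})$ with $g_x=0$ on $\partial\cO$. Let $\mathcal G$ consist of those $g\in\mathcal A$ that take values in $SO^+(1,3)$. This group acts pointwise on $\cM$ and preserves $\cM\cap D(A)$. For $g\in\mathcal G$, a conformal field $X\in\mathcal A$ and a field $Z$, put
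\[(g^*Z)(y)=(d_yg)^{-1}Z(gy),\qquad[X,Z]=\frac d{dr}\Big|_{r=0}(e^{rX})^*Z=DZ\,X-DX\,Z .\]
On the tangent plane at $y$ we have $G(y)=\alpha+y\times{}$. A M\"obius transformation is conformal and preserves orientation, so its differential intertwines $G(y)$ and $G(gy)$. The chain rule therefore gives
\begin{equation}\label{pull}
g^*F(y)=\alpha y_{xx}+y\times y_{xx}+B_2(g,y)(y_x,y_x)+B_1(g,y)(g_x,y_x)+B_0(g,g_x,g_{xx},y).
\end{equation}
Here $B_2$ and $B_1$ are bilinear maps, and all coefficients are smooth. In particular, the second order part does not depend on $g$. We extend the $B_i$ and the $g^*X_j$, $j\ge1$, smoothly to $y\in\R^3$, with compact support in $y$.

Let $\Gamma$ be the solution in $\mathcal A$ of the linear equation
\begin{equation}\label{Gamma}
d\Gamma=\sum_{j=1}^NX_j\Gamma\circ dW_j,\qquad\Gamma_0=I .
\end{equation}
It takes values in $\mathcal G$. Introduce the space
\[\cY=H^1(0,1;\LL^2)\cap L^2(0,1;D(A))\subset C([0,1];\HH^1).\]
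If $y\in\cY$, then $y_x\in L^2(0,1;\LL^\infty)\cap L^4(0,1;\LL^4)$. Hence $\cY$ is stable under smooth superposition. The It\^o formula, applied for almost every $x$, shows that $y=\Gamma^{-1}M^{u,c}$ belongs to $\cY$ and solves
\begin{equation}\label{pde}
\partial_ty=g_t^*\Big(F+\sum_{j=1}^Nc_jX_j\Big)(y),\qquad y(0)=u,
\end{equation}
with $g=\Gamma$. We shall also consider \eqref{pde} for arbitrary $u\in\HH^1$ and $g\in C([0,1];\mathcal G)$.

\begin{lemma}\label{l:lin}
Let $y\in\cY$, and let $b_1\in L^2(0,1;L^\infty)$ and $b_0\in L^2(0,1;L^2)$ be matrix-valued. Then
\[\xi\mapsto\big(\partial_t\xi-\alpha\xi_{xx}-y\times\xi_{xx}-b_1\xi_x-b_0\xi,\ \xi(0)\big)\]
is an isomorphism from $\cY$ onto $L^2(0,1;\LL^2)\times\HH^1$. Its inverse is bounded in terms of the norms of $y$, $b_1$ and $b_0$.
\end{lemma}

\begin{proof}
Denote the first component by $\phi$ and multiply it by $\xi-\xi_{xx}$. Since $(y\times\xi_{xx})\cdot\xi_{xx}=0$, we get
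\[\frac d{dt}\|\xi\|_{\HH^1}^2+\alpha\|\xi_{xx}\|^2\le C\big(1+\|y\|_{\LL^\infty}^2+\|b_1\|_{L^\infty}^2+\|b_0\|^2\big)\|\xi\|_{\HH^1}^2+C\|\phi\|^2 .\]
The Gronwall lemma gives the a priori bound. Surjectivity follows by the method of continuity, starting from the heat equation.
\end{proof}

\begin{proposition}\label{p:path}
\emph{(a)} Problem \eqref{pde} has at most one solution in $\cY$. Suppose that it has a solution $y$ for the data $(g,u,0)$. Then it has one for $(g,u',c)$ whenever $(u',c)$ is close to $(u,0)$, and this solution is a $C^1$ function of $(u',c)$. If $g^k$ is bounded in $C([0,1];\mathcal A)$ and $g^k_t\to g_t$ in $\mathcal G$ for almost every $t$, then the solutions with data $(g^k,u,0)$ exist for large $k$ and converge to $y$ in $\cY$.

\emph{(b)} For $R>0$ and $t\in(0,1]$, the random variables $\|M^u_t-M^v_t\|_{\HH^1}/\|u-v\|$, where $u\ne v$ range over $\cM_R$, are bounded in probability.
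\end{proposition}

\begin{proof}
(a) By \eqref{pull}, both the equation for the difference of two solutions and the linearised equation have the form treated in Lemma \ref{l:lin}. This gives uniqueness. The difference of the two sides of \eqref{pde} is a $C^1$ map of $(y,u,c)$ into $L^2(0,1;\LL^2)\times\HH^1$. Its derivative is locally Lipschitz, uniformly for bounded $g$. At fixed $y$, the map and its derivative converge in norm along $g^k$, by dominated convergence. The implicit function theorem gives the remaining claims.

(b) Let $z=\Gamma^{-1}M^u-\Gamma^{-1}M^v$. The function $tz(t)$ solves a linear problem with source $z$ and zero initial value. By Lemma \ref{l:lin},
\[t\|M^u_t-M^v_t\|_{\HH^1}\le\mathcal C\sup_{s\le1}\|M^u_s-M^v_s\|,\]
where $\mathcal C$ is controlled by $\sup_s\|\Gamma_s\|_{\mathcal A}$ and by the norms of $M^u$ and $M^v$ in $C([0,1];\HH^1)\cap L^2(0,1;\HH^2)$. These are bounded in probability, by \eqref{energy} and \eqref{poinc}. It remains to use \eqref{stab}.
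\end{proof}

By part (b), the map $u\mapsto P_t(u,\cdot)$ is continuous from $(\cM_R,\|\cdot\|)$ to the probability measures on $\cM$ with the weak topology. In particular, $P_t$ is Feller. Taking $h_j=0$, we see that $\Phi_t:(\cM_R,\|\cdot\|)\to\cM$ is continuous for $t\in(0,1]$.

Now fix $u\in\cM$, take $g=\Gamma$, and let $y^{u',c}$ be the solution from part (a). The projective action of $\Gamma_1$ is defined in a neighbourhood of the sphere. Hence
\[\Psi(u',c)=\Gamma_1y^{u',c}(1)\]
is a random $C^1$ map from a random neighbourhood of $(u,0)$ to $\HH^1$. For each deterministic pair $(u',c)$ with $u'\in\cM$, we have $\Psi(u',c)=M_1^{u',c}$ almost surely on the event that $(u',c)$ lies in this neighbourhood. We write $J$ and $K$ for the derivatives of $\Psi$ at $(u,0)$ with respect to $u'$ and $c$.

\section{The action of a strong field}\label{s:strong}

In Sections \ref{s:strong}--\ref{s:supp} we assume (H1)--(H3) and that there is no trap.

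\begin{lemma}\label{l:choice}
There are a combination $h=\sum_js_jh_j=\psi n$, with $\psi>0$ and $|n|=1$, and a finite set $\Sigma\supset\{0,L\}$, such that for every $x\in[0,L]\setminus\Sigma$:
\begin{enumerate}
\item $\psi'(x)\neq0$, and $X_j(n)(x)\ne0$ for some $j\in\{0,\dots,N\}$;
\item the map $(\psi,\psi'^2)$ takes its value at $x$ at no other point of $[0,L]$.
\end{enumerate}
The same holds with $-h$ and $-n$ in place of $h$ and $n$.
\end{lemma}

\begin{proof}
Choose finitely many $k\ge1$ with $Q_k\neq0$ and with greatest common divisor $1$. The vectors $s$ for which $h$ has no zero form a nonempty open set. We can choose one with $s\cdot Q_ks\neq0$ for these $k$. Then $\psi$ is analytic and even, and its least period is $2L$. Since $n$ is not a trap, analyticity shows that (1) fails at only finitely many points.

Suppose that (2) fails at infinitely many distinct points $x_k$, with partners $x_k'\ne x_k$. The level sets of $\psi$ in $[0,L]$ are finite. Passing to a subsequence, we may therefore assume that both sequences converge strictly monotonically. Let $\psi_*=\lim\psi(x_k)$. Let $\xi_1$ and $\xi_2$ be the inverse branches of $\psi$, on a one-sided neighbourhood of $\psi_*$, that pass through $x_k$ and $x_k'$ for large $k$. They are convergent power series in a root of $|\psi-\psi_*|$. The equality $\xi_1'^2=\xi_2'^2$ holds along a sequence tending to $\psi_*$, hence identically. Thus $\xi_2=\pm\xi_1+c$, and $\psi(\pm x+c)=\psi(x)$ on $\R$ by analyticity. Since $\psi$ is even, $c$ is a period, so $c\in2L\mathbb Z$. But $x_k'=\pm x_k+c$ and both points lie in $[0,L]$. This forces $x_k'=x_k$, a contradiction.

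The last claim holds because $|X_j(-n)|=|X_j(n)|$.
\end{proof}

We fix $h$, $\psi$, $n$ and $\Sigma$, and we put
\[X=\sum_{j=1}^Ns_jX_j,\qquad\sigma=\alpha+i,\qquad\lambda=e^{-r\sigma\psi},\qquad F_r=(e^{rX})^*F\qquad(r\ge0).\]
Let $e\perp n$ be a unit field with $e'=-(e\cdot n')n$. The frame $\mathsf R=(e,n\times e,n)$ is even. For a configuration $u$, let
\[\tilde u=\mathsf R^{-1}u,\qquad w=\frac{\tilde u_1+i\tilde u_2}{1+\tilde u_3}.\]
Thus $w=0$ corresponds to $n$, and $w=\infty$ to $-n$. A tangent vector at $w$ with coordinate $\xi\in\CC$ has length $2|\xi|/(1+|w|^2)$, and $G$ multiplies its coordinate by $\sigma$. Conformal fields are the quadratic polynomials in $w$. In particular,
\[X(w)=-\sigma\psi w,\qquad e^{rX}w=\lambda w .\]
For a complex function $\zeta$, let $T_\zeta$ be the conformal field with coordinate $\zeta(x)$. It vanishes where $u=-n$. Finally, let $\vartheta_j$ be the coordinate of $X_j(n)$, for $0\le j\le N$. These functions are even.

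\begin{lemma}\label{l:dense}
The closed complex span in $H^1(\cO;\CC)$ of the functions $\vartheta_j\psi^k\psi'^{2l}$, where $0\le j\le N$ and $k,l\ge0$, contains every $H^1$ function that vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
By density and a partition of unity, it suffices to treat $\phi\in C_c^\infty(I)$, where $I$ is an open interval whose closure contains no point of $\Sigma$ and no zero of some $\vartheta_j$. On $I$ we have $\phi=\vartheta_j\,g(\psi)$ with $g$ smooth. By Lemma \ref{l:choice}(2), the images of $\supp\phi$ and $[0,L]\setminus I$ under $(\psi,\psi'^2)$ are disjoint compact sets. Hence $\phi=\vartheta_j\,g(\psi)\,\omega(\psi,\psi'^2)$ on $[0,L]$ for a smooth cutoff $\omega$. Now approximate $g\omega$ by polynomials in $C^1$.
\end{proof}

\begin{lemma}\label{l:expand}
\emph{(a)} For $u\in\cM\cap D(A)$ and $0\le j\le N$,
\[\big\|(e^{rX})^*X_j(u)-T_{\vartheta_j/\lambda}(u)\big\|_{\LL^1}\le C_u(1+r^2),\qquad r\ge0 .\]

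\emph{(b)} For $u\in\cM$ and even $\zeta$, we have $r^{-2}[T_\zeta,F_r](u)\to T_{\sigma^3\psi'^2\zeta}(u)$ in $\LL^1$ as $r\to\infty$.

\emph{(c)} If $|w|\le m$, then, uniformly in $r\ge0$,
\[\big|F_r(w)-\lambda^{-1}\vartheta_0-\sigma\lambda^{-1}(\lambda w)_{xx}\big|\le C_m(1+|w_x|^2).\]
\end{lemma}

\begin{proof}
For $j\ge1$ there are smooth functions $a_j$ and $b_j$, independent of $r$, such that
\begin{equation}\label{Xj}
(e^{rX})^*X_j(w)=\lambda^{-1}\vartheta_j+a_jw+\lambda b_jw^2 .
\end{equation}
Since $|\lambda|\le1$, this proves (a) for these $j$.

To compute $F$, define $\Omega$ by $\mathsf R^{-1}\mathsf R'v=\Omega\times v$. Our choice of $e$ gives $\Omega_3=0$. The vector $\mathsf R^{-1}u_{xx}$ equals $\tilde u_{xx}+2\Omega\times\tilde u_x$ plus a term linear in $\tilde u$. The tangential part of $\Omega\times\tilde u_x$ is $(\Omega\cdot\tilde u)\,\tilde u\times\tilde u_x$. Consequently,
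\[F(w)=\sigma\big(w_{xx}-\nu_1w_x^2\big)+\varkappa(x,w)w_x+Y(x,w),\qquad\nu_\lambda=\frac{2|\lambda|^2\bar w}{1+|\lambda w|^2}.\]
Here $\varkappa=2i\sigma\,\Omega\cdot\tilde u$, and $Y(x,\cdot)$ represents a smooth vector field on the sphere. Thus
\[|\varkappa|\le C\min(1,|w|),\qquad|\nabla_w\varkappa|\le C,\qquad|\nabla_wY|\le C(1+|w|),\qquad Y(x,0)=\vartheta_0 .\]
With $v=w_x-r\sigma\psi'w$, the formula $F_r(w)=\lambda^{-1}F(\lambda w)$ becomes
\[F_r(w)=\frac{\vartheta_0}\lambda+\frac\sigma\lambda(\lambda w)_{xx}-\sigma\nu_\lambda v^2+\varkappa(x,\lambda w)v+\frac{Y(x,\lambda w)-Y(x,0)}\lambda .\]
Since $r|\lambda|$ is bounded, (c) follows.

Put $\chi(z)=(1-|z|^2)/(1+|z|^2)$, so that $1-w\nu_\lambda=\chi(\lambda w)$. Expanding the last display, we obtain
\begin{equation}\label{Fr}
F_r(w)=\lambda^{-1}\vartheta_0+\sigma\big(w_{xx}-\nu_\lambda w_x^2\big)+r^2\sigma^3\psi'^2\,w\chi(\lambda w)+\mathcal R,
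\end{equation}
where
\[\mathcal R=-2r\sigma^2\psi'\chi(\lambda w)w_x-r\sigma^2\psi''w+\varkappa(x,\lambda w)v+\lambda^{-1}\big(Y(x,\lambda w)-Y(x,0)\big).\]
The function $\mathcal R$ and its first derivatives in $w$ and $w_x$ are bounded by $C(1+r)(1+|w|^2+|w_x|)$. The corresponding tangent vectors have length at most $C(1+r)(1+|\tilde u_x|)$. Here and below, bounds on lengths extend to $w=\infty$ by continuity.

For (b), note that $[T_\zeta,F_r](w)$ is the derivative of $F_r(w+\theta\zeta)$ at $\theta=0$. We have $|\nu_\lambda|\le1$ and $|\nabla_w\nu_\lambda|\le C/(1+|w|^2)$. Hence the second term of \eqref{Fr} contributes a vector of length at most $C(1+|\tilde u_x|^2)$. The derivative of $w\chi(\lambda w)$ in the direction $\zeta$ is uniformly bounded, and it tends to $\zeta$ as $r\to\infty$. Dominated convergence gives (b).

It remains to prove (a) for $j=0$. The vector with coordinate $w_{xx}-\nu_1w_x^2$ has length at most $|\tilde u_{xx}|$. So only $(\nu_1-\nu_\lambda)w_x^2$ needs an estimate. With $\delta=e^{-r\alpha\max\psi}$, its length is at most
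\[|\tilde u_x|^2\frac{|w|}{1+|\lambda w|^2}\le|\tilde u_x|^2\min(|w|,\delta^{-1}).\]
The set $\{|w|\le2\}$ contributes a constant. On its complement we have $|\tilde u_x|^2\le C(\tilde u_{1,x}^2+\tilde u_{2,x}^2)$ and $|\tilde u_i|\le2/|w|$ for $i=1,2$. The contribution of the complement is therefore at most
\[C\sum_{i=1}^2\int_\cO\frac{\tilde u_{i,x}^2}{\sqrt{\tilde u_i^2+\delta^2}}\,dx=-C\sum_{i=1}^2\int_\cO\tilde u_{i,xx}\operatorname{arsinh}(\tilde u_i/\delta)\,dx\le C_u(1+r).\qedhere\]
\end{proof}

\begin{lemma}\label{l:landau}
Let $\ell$ be a bounded complex-linear functional on $H^1(\cO;\CC)$. Suppose that
\[\re\ell(e^{r\sigma\psi})\le C(1+r^2)\qquad\text{for all }r\ge0 .\]
Then $\ell(\psi^k)=0$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The function $\Xi(z)=\ell((z-\sigma\psi)^{-1})$ is holomorphic outside the segment $I=\sigma\psi([0,L])$. This segment lies in the open first quadrant. For large $\re z$, the Laplace transform of the nonnegative function $C(1+r^2)-\re\ell(e^{r\sigma\psi})$ equals
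\begin{equation}\label{lap}
C(z^{-1}+2z^{-3})-\tfrac12\Xi(z)-\tfrac12\overline{\Xi(\bar z)} .
\end{equation}
Landau's theorem \cite[Chapter II, Theorem 5b]{Wi} states that a finite abscissa of convergence $z_0$ of the Laplace transform of a nonnegative function is a singular point of the transform. Suppose that $z_0>0$. The transform then agrees with \eqref{lap} on the connected set obtained by removing $I$ and its complex conjugate from $\{\re z>z_0\}$. But \eqref{lap} is holomorphic near $z_0$, a contradiction.

The transform is thus holomorphic in $\{\re z>0\}$. By \eqref{lap}, $\Xi$ extends holomorphically across $I$. Since $\Xi$ vanishes at infinity, it is identically zero. Its Laurent coefficients at infinity are $\sigma^k\ell(\psi^k)$.
\end{proof}

\section{Hypoellipticity}\label{s:horm}

Recall that $K$ is the derivative of $M^u_1$ with respect to Cameron--Martin shifts of the noise.

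\begin{theorem}\label{t:horm}
For every $u\in\cM$, almost surely, the closure in $\HH^1$ of the range of $K$ contains the tangent space $\{v\in\HH^1:v\cdot M^u_1=0\}$.
\end{theorem}

\begin{proof}
Write $M=M^u$, $y=\Gamma^{-1}M$ and $\Delta W=W(t+\delta)-W(t)$. The following two properties hold almost surely.
\begin{itemize}
\item[(P1)] For almost every $t$, as $\delta\downarrow0$, we have $|\Delta W|^2=O(\sqrt\delta)$ and
\[\Gamma_{t+\delta}=\exp\Big(\sum_j\Delta W_jX_j\Big)\Gamma_t+O(\sqrt\delta)\quad\text{in }\mathcal A,\]
and $v=0$ is the only vector in $\R^N$ with $v\cdot\Delta W=O(\sqrt\delta)$.
\item[(P2)] Every uniformly closed linear space of conformal fields that is stable under the operators $[X_j,\cdot]$, $j\ge1$, is stable under all $\Gamma_t^*$ and their inverses.
\end{itemize}
For (P1), by the Fubini theorem it suffices to fix $t$. The claims about $\Delta W$ follow from the law of the iterated logarithm, applied in a countable dense set of directions. The supremum over $\delta\le2^{-k}$ of $\|\Gamma_{t+\delta}-\Gamma_t-\sum_j\Delta W_jX_j\Gamma_t\|_{\mathcal A}$ has second moment $O(4^{-k})$, so the Borel--Cantelli lemma gives the expansion. For (P2), note that $\Gamma_t^*$ and its inverse act on conformal fields as $6\times6$ matrix functions. They solve linear stochastic equations in the closed unital subalgebra of $H^1(\cO;\R^{6\times6})$ generated by the $[X_j,\cdot]$.

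We fix a sample with these properties. The rest of the proof is deterministic.

\medskip\noindent\emph{Step 1. The adjoint process.}
Let
\[\mathcal L\xi=\partial_t\xi-D(\Gamma_t^*F)(y)\xi=\partial_t\xi-\alpha\xi_{xx}-y\times\xi_{xx}-b_1\xi_x-b_0\xi .\]
Then $Kc=d\Gamma_1\,\xi^c(1)$, where $\mathcal L\xi^c=\sum_jc_j\Gamma^*X_j(y)$ and $\xi^c(0)=0$. Let $\ell\in(\HH^1)^*$ vanish on every $\xi^c(1)$. We must show that $\ell(v)=0$ whenever $v\cdot y(1)=0$. By Lemma \ref{l:lin} and the Riesz theorem, there is $p\in L^2(0,1;\LL^2)$ such that
\begin{equation}\label{dual}
\ell(\xi(1))=\int_0^1\langle p,\mathcal L\xi\rangle\,dt\qquad\text{for all }\xi\in\cY\text{ with }\xi(0)=0 .
\end{equation}
By \eqref{pull}, $b_1$ belongs to $L^2(0,1;H^1)$ and vanishes on $\partial\cO$. Hence the formal adjoint
\[\mathcal L^*q=-\partial_tq-\alpha q_{xx}+(y\times q)_{xx}+(b_1^Tq)_x-b_0^Tq\]
is covered by Lemma \ref{l:lin} after time reversal. Moreover, Green's formula on $\cY$ has no terms on $\partial\cO$. Let $q\in\cY$ solve $\mathcal L^*q=p$ with $q(1)=0$. Applying \eqref{dual} to $(1-t)\xi$ gives
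\[\int_0^1\langle(1-t)p,\mathcal L\xi\rangle\,dt=\int_0^1\langle p,\xi\rangle\,dt=\int_0^1\langle q,\mathcal L\xi\rangle\,dt .\]
Therefore $(1-t)p=q\in\cY$. For any $z\in\cY$ and almost every $t$, the Lebesgue differentiation theorem gives
\begin{equation}\label{half}
\|z(t+\delta)-z(t)\|_{\HH^1}^2=2\int_t^{t+\delta}\big\langle(1+A)(z(s)-z(t)),\partial_sz\big\rangle\,ds=O(\delta).
\end{equation}
The resulting bound applies to both $y$ and $p$.

For a field $Z$, put
\[\langle Z\rangle_t=\big\langle p(t),(\Gamma_t^*Z)(y(t))\big\rangle=\big\langle\tilde p(t),Z(M_t)\big\rangle .\]
Here $\tilde p\perp M$ is obtained by applying the inverse transpose of $d_y\Gamma$ to the tangential part of $p$. It is continuous on $[0,1)\times[0,L]$. We call $Z$ \emph{null} if $\langle Z\rangle_t=0$ for all $t\in(0,1)$. By \eqref{dual} with $\xi=\xi^c$, the fields $X_1,\dots,X_N$ are null.

Let $\mathcal V$ be the space of fields that are polynomial in $(u,u_x)$, of degree at most two in $u_x$, with coefficients smooth in $x$. It is stable under $[X_j,\cdot]$ for $j\ge1$. For $Z\in\mathcal V$, the function $t\mapsto\langle Z\rangle_t$ is continuous. If $Z$ is an even conformal field, then $[Z,F]\in\mathcal V$. Indeed, by \eqref{pull} this bracket does not depend on the tangential part of $u_{xx}$, and the normal part is $-|u_x|^2u$.

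\medskip\noindent\emph{Step 2. If $Z\in\mathcal V$ is null, then so are $[X_j,Z]$, $j\ge1$, and $(e^{rX})^*Z$.}
The expression $\langle p,(g^*Z)(y)\rangle$ is locally Lipschitz in $(p,y,g)\in\HH^1\times\cM\times\mathcal G$, and it is smooth in $g$. By (P1) and \eqref{half}, for almost every $t$,
\[0=\langle Z\rangle_{t+\delta}-\langle Z\rangle_t=\sum_j\Delta W_j\,\langle[X_j,Z]\rangle_t+O(\sqrt\delta).\]
By (P1) the coefficients vanish, and by continuity $[X_j,Z]$ is null. Iterating, we see that all derivatives of $r\mapsto\langle(e^{rX})^*Z\rangle_t$ vanish at $r=0$. This function is real-analytic. Indeed, as a polynomial in $u_x$, the field $(e^{rX})^*Z$ has coefficients that are rational in the entries of $e^{rX}$ and $\partial_xe^{rX}$. For real $r$ in a bounded set, their denominators are bounded away from zero, uniformly in $x$ and $u$. So the function vanishes identically.

\medskip\noindent\emph{Step 3. If $Z$ is even, conformal and null, then $[Z,F]$ is null.}
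By Step 2, the closed span of $Z$ and its iterated brackets with $X_1,\dots,X_N$ consists of null fields. Fix $t_0\in(0,1)$ and put $Z_0=\Gamma_{t_0}^*Z$. By (P2),
\[\langle p(t),Z_0(y(t))\rangle=\big\langle(\Gamma_t^*)^{-1}Z_0\big\rangle_t=0\qquad\text{for all }t\in(0,1).\]
For $\omega\in C_c^\infty(0,1)$, the function $\xi=\omega(t)Z_0(y)$ belongs to $\cY$, and
\[\mathcal L\xi=\omega'Z_0(y)-\omega\,[Z_0,\Gamma_t^*F](y).\]
By \eqref{dual}, the function $t\mapsto\langle p(t),[Z_0,\Gamma_t^*F](y(t))\rangle$ vanishes almost everywhere. It is continuous, because by \eqref{pull} the bracket contains no second derivative of $y$. Its value at $t_0$ is $\langle[Z,F]\rangle_{t_0}$.

\medskip\noindent\emph{Step 4. We have $\tilde p=0$.}
Define a continuous complex function $\varpi_t(x)$ by the pointwise identity
\[\tilde p(t)\cdot T_\zeta(M_t)=\re(\varpi_t\zeta),\qquad\zeta\in\CC .\]
Let $\mathcal N$ be the space of even complex functions $\zeta$ such that $\int_\cO\varpi_t\zeta\psi^k\,dx=0$ for all $k\ge0$ and $t\in(0,1)$.

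By Steps 2 and 3, the fields $(e^{rX})^*X_j$, $j\ge1$, and $(e^{rX})^*[X,F]=\partial_rF_r$ are null. Thus, if $M_t\in D(A)$, the number $\langle(e^{rX})^*X_j\rangle_t$ is independent of $r$ for every $j\ge0$. Lemma \ref{l:expand}(a) gives
\[\re\int_\cO\varpi_t\vartheta_je^{r\sigma\psi}\,dx=O(1+r^2).\]
By Lemma \ref{l:landau} and continuity in $t$, we conclude that $\vartheta_0,\dots,\vartheta_N\in\mathcal N$.

Next, let $\zeta\in\mathcal N$. Expanding $\lambda$ in powers of $\psi$, we see that $T_{\lambda\zeta}$ is null. By Steps 3 and 2, so is
\[(e^{rX})^*[T_{\lambda\zeta},F]=[T_\zeta,F_r].\]
Lemma \ref{l:expand}(b) gives $\re\int_\cO\varpi_t\sigma^3\psi'^2\zeta\,dx=0$. The space $\mathcal N$ is stable under multiplication by $\psi$ and by complex numbers, so $\psi'^2\zeta\in\mathcal N$.

Hence $\mathcal N$ contains all the functions $\vartheta_j\psi^k\psi'^{2l}$, and $\varpi_t=0$ by Lemma \ref{l:dense}. This means that $\tilde p=0$ wherever $M\neq-n$. The same argument with $-h$ shows that $\tilde p=0$ wherever $M\ne n$.

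\medskip\noindent\emph{Step 5. Conclusion.}
Let $v\in\HH^1$ satisfy $v\cdot y(1)=0$. Put $\xi_0(t)=te^{-(1-t)A}v$ and $\xi=\xi_0-(\xi_0\cdot y)y$. Then $\xi\in\cY$, $\xi(0)=0$ and $\xi(1)=v$. For $y^\theta=(y+\theta\xi)/|y+\theta\xi|$, the vector $\partial_ty^\theta-\Gamma_t^*F(y^\theta)$ is orthogonal to $y^\theta$, and it vanishes at $\theta=0$. Differentiating in $\theta$ gives $\mathcal L\xi\perp y$. By Step 4, $p$ is parallel to $y$. Hence $\ell(v)=0$ by \eqref{dual}.
\end{proof}

\section{The unique ergodicity and exponential mixing}\label{s:mix}

We can now state the first of our two main theorems.

\begin{theorem}\label{t:mix}
Assume {\rm(H1)--(H3)}, and assume that there is no trap. Then \eqref{llg} has exactly one invariant probability measure $\mu$ on $\cM$. We have $\int V\,d\mu<\infty$, and $P_t(u,\cdot)\to\mu$ weakly on $\cM$ for every $u$. Moreover, there are $C,\kappa>0$ such that
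\begin{equation}\label{mix}
\Big|P_t\varphi(u)-\int\varphi\,d\mu\Big|\le Ce^{-\kappa t}V(u),\qquad t\ge0,\quad u\in\cM,
\end{equation}
for every $\varphi:\cM\to\R$ satisfying $|\varphi(u)-\varphi(v)|\le d(u,v)$.
\end{theorem}

Since $\|z\|_{\LL^\infty}^2\le C\|z\|\|z\|_{\HH^1}$, the estimate covers every observable that is Lipschitz in the supremum norm, up to a constant factor. The value of the magnetisation at a point is an example.

Let $\mathcal F$ be the set of functions $\varphi$ as in the theorem that satisfy $\varphi(n)=0$. They obey $|\varphi|\le CV$. For integers $k\ge0$, put
\[\rho_k(u,v)=\sup_{\varphi\in\mathcal F}|P_k\varphi(u)-P_k\varphi(v)| .\]
Write $S(u)=\supp P_1(u,\cdot)$. The theorem rests on two lemmas, which are proved in Section \ref{s:aux}.

\begin{lemma}\label{l:irr}
Let $u\in\cM$.
\emph{(a)} The set $S(u)$ is invariant under the flow of every linear combination of $X_1,\dots,X_N$.
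\emph{(b)} The set $S(u)$ contains $n$.
\end{lemma}

\begin{lemma}\label{l:contr}
For every $R$, we have $\rho_2(u,v)=o(\|u-v\|^\gamma)$ as $\|u-v\|\to0$, uniformly for $u,v\in\cM_R$.
\end{lemma}

\subsection{Proof of Theorem \ref{t:mix}}
By Proposition \ref{p:path}(b), the family $\{P_1(v,\cdot):v\in\cM_R\}$ is compact, hence tight. Together with \eqref{lyap}, this shows that $\{P_t(u,\cdot):t\ge1\}$ is tight on $\cM$. The Krylov--Bogoliubov theorem gives an invariant measure $\mu$, and $\int V\,d\mu<\infty$ by \eqref{lyap}.

Let $a_k=\sup_{u\neq v}\rho_k(u,v)/d(u,v)$. The semigroup property gives $\rho_{k+l}\le a_k\rho_l$. By Lemma \ref{l:holder}, $a_1$ is finite and
\[\rho_2(u,v)\le C\|u-v\|^\gamma\big(V(u)+V(v)\big)^\theta,\qquad\theta<1 .\]
So there is $R$ such that $\rho_2\le d/2$ outside $\cM_R\times\cM_R$. By Lemma \ref{l:contr}, there is $\delta>0$ such that the same holds on $\cM_R\times\cM_R$ when $\|u-v\|\le\delta$. Therefore
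\begin{equation}\label{DF}
a_{k+2}\le\max\big(\tfrac12a_k,\ \delta^{-\gamma}b_{k+2}\big),\qquad\text{where }b_k=\sup_{\cM_R\times\cM_R}\rho_k .
\end{equation}
The sequence $b_k$ is bounded, by \eqref{lyap}. Hence $a_*=\sup_ka_k$ is finite.

We claim that $b_k\to0$. Given $\eta>0$, choose an open neighbourhood $O$ of $n$ such that $d\le\eta$ on $O\times O$. The function $P_1(\cdot,O)$ is positive by Lemma \ref{l:irr}. It is lower semicontinuous on each compact space $(\cM_{R'},\|\cdot\|)$, so it is bounded below there. Run two independent solutions from $u,v\in\cM_R$, and let $\tau$ be the first integer time at which both lie in $O$. Lemma \ref{l:rec}, with $U(u,v)=V(u)+V(v)$, shows that $\PP(\tau>k)\to0$ uniformly in $u$ and $v$. By the Markov property, the Cauchy--Schwarz inequality and \eqref{lyap},
\[\rho_k(u,v)\le a_*\eta+C\,\PP(\tau>k)^{1/2}.\]
This proves the claim.

Now \eqref{DF} gives $a_k\to0$. Since $a_{k+l}\le a_ka_l$, the decay is exponential. Integrating $\rho_k(u,v)\le a_kd(u,v)$ against $\mu(dv)$ yields \eqref{mix} at integer times, and \eqref{lyap} extends it to all times. The $\LL^2$-Lipschitz functions determine Borel measures on $\cM$. Thus \eqref{mix} implies uniqueness, and together with tightness it implies weak convergence.\qed

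\subsection{Proof of the auxiliary results}\label{s:aux}

\begin{proof}[Proof of Lemma \ref{l:irr}]
(a) Let $Z=\sum_{j\ge1}v_jX_j$ with $v\in\R^N$, and put $c^\delta=\delta^{-1}v\,1_{[1-\delta,1]}$. Let $\Gamma^\delta$ solve \eqref{Gamma} with the shifted noise $W+\int_0^\cdot c^\delta$. It equals $\Gamma$ up to time $1-\delta$. After the last interval is rescaled to unit length, the noise on it has size $\sqrt\delta$. Hence
\[\sup_{0\le r\le1}\big\|\Gamma^\delta_{1-\delta+r\delta}\Gamma_{1-\delta}^{-1}-e^{rZ}\big\|_{\mathcal A}\to0\]
in probability, and almost surely along a sequence $\delta\to0$. The function $(\Gamma^\delta)^{-1}M^{u,c^\delta}$ solves \eqref{pde} with data $(\Gamma^\delta,u,0)$. By Proposition \ref{p:path}(a), it converges to $\Gamma^{-1}M^u$ along this sequence. Thus $M_1^{u,c^\delta}\to e^ZM_1^u$ almost surely. Since $M_1^{u,c^\delta}\in S(u)$ almost surely, the same is true of $e^ZM^u_1$. By continuity, $e^ZS(u)\subset S(u)$.

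(b) It suffices to find $v\in S(u)$ with $v(x)\neq-n(x)$ for all $x$. Indeed, its coordinate $w$ then belongs to $H^1$, and $e^{rX}w=\lambda w\to0$ in $H^1$ as $r\to\infty$.

Let $\mathcal Q$ be a countable dense $\mathbb Q$-linear subspace of $L^2(0,1;\R^N)$. Fix a sample for which the conclusion of Theorem \ref{t:horm} holds, and for which $\Psi(u,c)\in S(u)$ for all sufficiently small $c\in\mathcal Q$. The tangent bundle of the sphere has an $H^1$ frame along the curve $M_1^u$. So there are $c^1,c^2\in\mathcal Q$ such that $Kc^1(x)$ and $Kc^2(x)$ are linearly independent for every $x$. Put
\[v_\theta=\Psi(u,\theta_1c^1+\theta_2c^2)+n .\]
For $\theta,\theta'$ in a small closed disc around $0\in\R^2$ and for all $x$, we have $|\theta-\theta'|\le C|v_\theta(x)-v_{\theta'}(x)|$.

Let $E$ be the closed set of parameters $\theta$ in the disc for which $v_\theta$ has a zero. Divide $[0,L]$ into $k$ equal intervals. If $v_\theta(x)=v_{\theta'}(x')=0$ with $x$ and $x'$ in the same interval $I$, then
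\[|\theta-\theta'|\le C|v_{\theta'}(x)-v_{\theta'}(x')|\le Ck^{-1/2}\|\partial_xv_{\theta'}\|_{L^2(I)}=o(k^{-1/2}).\]
The last bound is uniform, because the family $\{v_\theta\}$ is compact in $\HH^1$. Thus $E$ is covered by $k$ sets of diameter $o(k^{-1/2})$, and it has zero area. For a rational $\theta$ in the disc and outside $E$, take $v=v_\theta-n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:contr}]
\emph{Step 1.} Let $u_k,v_k\to u$ in $\cM$, with $\delta_k=\|u_k-v_k\|_{\HH^1}>0$. We claim that
\begin{equation}\label{rho1}
\delta_k^{-\gamma}\rho_1(u_k,v_k)\to0 .
\end{equation}
Passing to a subsequence, we may assume that $(v_k-u_k)/\delta_k\to\xi$ weakly in $\HH^1$. The map $\Psi$ is $C^1$, and $\HH^1$ is compactly embedded in $\LL^2$. Hence, for each fixed $c$,
\[\delta_k^{-1}\big(M_1^{v_k,\delta_kc}-M_1^{u_k}\big)\to J\xi+Kc\quad\text{in }\LL^2,\text{ almost surely}.\]
Taking $c=0$ shows that $J\xi\perp M_1^u$. By Lemma \ref{l:holder} and uniform integrability,
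\[\delta_k^{-\gamma}d\big(M_1^{v_k,\delta_kc},M_1^{u_k}\big)\to g_c:=2V(M_1^u)\,\|J\xi+Kc\|^\gamma\quad\text{in }L^1(\PP).\]
By Theorem \ref{t:horm}, the infimum of $g_c$ over a countable dense set of $c$ is almost surely zero.

Given $\eta>0$, we can therefore choose $c^1,\dots,c^m$ with $\E\min_ig_{c^i}<\eta$. Partition the Wiener space $C([0,1];\R^N)$ according to the first index at which the minimum is attained. Approximating the indicators of these sets in probability, we obtain Lipschitz functions $\chi_i\ge0$ on Wiener space such that
\[\sum_i\chi_i=1,\qquad\sum_i\E\big[\chi_i(W)g_{c^i}\big]<\eta .\]
For $\varphi\in\mathcal F$, the Cameron--Martin formula, applied to each term separately, gives
\[P_1\varphi(v_k)=\sum_i\E\big[\chi_{i,k}\,\varphi(M_1^{v_k,\delta_kc^i})\big],\]
where
\[\chi_{i,k}=\chi_i\Big(W+\delta_k\int_0^\cdot c^i\Big)\exp\Big(-\delta_k\int_0^1c^i\cdot dW-\frac{\delta_k^2}2\|c^i\|_{L^2}^2\Big).\]
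We have $\chi_{i,k}-\chi_i(W)=O(\delta_k)$ in $L^2(\PP)$. Since $|\varphi|\le CV$, Lemma \ref{l:exp} gives
\[\rho_1(u_k,v_k)\le\sum_i\E\big[\chi_i(W)\,d(M_1^{v_k,\delta_kc^i},M_1^{u_k})\big]+C_\eta\delta_k .\]
As $\gamma<1$, the upper limit in \eqref{rho1} is at most $\eta$. This proves \eqref{rho1}.

\emph{Step 2.} Let $u_k\neq v_k$ lie in $\cM_R$, with $\|u_k-v_k\|\to0$. By compactness, we may assume that both sequences converge in $\LL^2$ to some $u\in\cM_R$. By Proposition \ref{p:path}(b), both $M_1^{u_k}$ and $M_1^{v_k}$ converge to $M_1^u$ in $\cM$, in probability. Their $\HH^1$ distance divided by $\|u_k-v_k\|$ is bounded in probability. Step 1 then shows that
\[\|u_k-v_k\|^{-\gamma}\rho_1(M_1^{u_k},M_1^{v_k})\to0\quad\text{in probability}.\]
Here $\rho_1$ is measurable, since it is a pseudometric bounded by $Cd$ and so is continuous. By Lemma \ref{l:holder}, these variables are bounded in $L^2(\PP)$, so their means tend to zero. Finally, $\rho_2(u_k,v_k)\le\E\rho_1(M_1^{u_k},M_1^{v_k})$.
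\end{proof}

\section{The support of the invariant measure}\label{s:supp}

Our second main theorem says that the solution keeps returning to every neighbourhood of every configuration.

\begin{theorem}\label{t:supp}
Under the assumptions of Theorem \ref{t:mix}, we have $\supp\mu=\cM$. For every nonempty open set $O\subset\cM$ there are $C,\kappa>0$ such that the first time $\tau_O$ at which $M^u$ enters $O$ satisfies
\[\PP(\tau_O>t)\le Ce^{-\kappa t}V(u),\qquad u\in\cM,\quad t\ge0 .\]
\end{theorem}

\begin{proof}
\emph{Step 1. Invariance of the support.}
Let $S=\supp\mu$. By invariance and the Feller property, $\supp P_t(u,\cdot)\subset S$ for $u\in S$, and $S$ is the closure of $\bigcup_{u\in S}S(u)$. By Lemma \ref{l:irr}, $S$ contains $n$ and is invariant under the flows of $X,X_1,\dots,X_N$.

By the support theorem for \eqref{Gamma}, the path $\Gamma$ is, with positive probability, as close to $I$ in $C([0,1];\mathcal A)$ as we wish. (In a Hilbert space this follows from the continuity of the It\^o--Lyons map and the fact that the zero path lies in the support of the Stratonovich lift of $W$; see \cite[Chapters 8 and 9]{FH}.) Proposition \ref{p:path}(a) now gives $\Phi_tu\in\supp P_t(u,\cdot)$ for $t\le1$. Hence $\Phi_tS\subset S$.

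It follows that $S$ is sequentially weakly closed in $\HH^1$. Indeed, let $u_k\in S$ converge weakly to $u$. Then $\Phi_tu_k\to\Phi_tu$ strongly for $t\in(0,1]$, so $\Phi_tu\in S$. Now let $t\downarrow0$.

\medskip\noindent\emph{Step 2. Normals.}
Let $S'\subset H^1(\cO;\CC)$ be the set of coordinates of those elements of $S$ that avoid $-n$. It contains $0$ and is sequentially weakly closed. So every $v\in H^1(\cO;\CC)$ has a nearest point $w_0$ in $S'$. If $v$ is even, we call the complex-linear functional $\ell=\langle\,\cdot\,,v-w_0\rangle_{H^1}$ a \emph{normal}. We shall prove that every normal vanishes.

Let $\mathcal T$ be the intersection of the kernels of all normals. For $\zeta\in\mathcal T$ we have
\[\dist(v+\zeta,S')^2\le\dist(v,S')^2+\|\zeta\|_{H^1}^2\]
for even $v$, and by density for all $v$. Apply this $k$ times with $\zeta/k$ in place of $\zeta$, and let $k\to\infty$. We obtain $S'+\mathcal T\subset S'$.

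\medskip\noindent\emph{Step 3. An inequality.}
Let $\ell$ be a normal, let $\zeta\in\mathcal T$ be even, and let $r\ge0$. We claim that
\begin{equation}\label{master}
\re\ell(\phi)\le C_1r^2+C_2,\qquad\text{where }\phi=\lambda^{-1}\big(\vartheta_0+\sigma(\lambda\zeta)''\big).
\end{equation}
The constants depend on $v$ and $w_0$ but not on $r$. Moreover, $C_1$ does not depend on $\zeta$, and $C_2$ depends on $\zeta$ only through a bound for $\|\zeta\|_{C^1}$.

Consider $w(t)=e^{-rX}\Phi_te^{rX}(w_0+\zeta)-\zeta$. On a short time interval, which may depend on $r$ and $\zeta$, this curve is defined and satisfies $\|w(t)-w_0\|_{H^1}\le1$. It lies in $S'$ by Steps 1 and 2. It solves $\partial_tw=F_r(w+\zeta)$ with Neumann conditions. By Lemma \ref{l:expand}(c),
\[\partial_tw=\sigma w_{xx}+\phi+(r^2\sigma^3\psi'^2-r\sigma^2\psi'')w-2r\sigma^2\psi'w_x+O(1+|w_x|^2).\]
Take the real part of the scalar product with $(1+A)(w-v)$. The first term gives at most $-\alpha\|w_{xx}\|^2+C\|w_{xx}\|$. The second and third terms belong to $H^1$, and we pair them with $w-v$ in $H^1$. The third then gives at most $C(1+r^2)$. The fourth gives at most $Cr(1+\|w_{xx}\|)$. None of these constants depends on $\zeta$. The last term gives at most $C_\zeta(1+\|w_{xx}\|^{3/2})$, because $\|w_x\|_{L^4}^4\le C\|w_x\|^3\|w_{xx}\|$. By the Young inequality,
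\[\frac12\frac d{dt}\|w-v\|_{H^1}^2\le\re\langle\phi,w-v\rangle_{H^1}+C_1r^2+C_2 .\]
On the other hand, $\|w(t)-v\|_{H^1}\ge\|w_0-v\|_{H^1}$. Integrating over $[0,t]$, dividing by $t$ and letting $t\downarrow0$, we obtain \eqref{master}.

\medskip\noindent\emph{Step 4. All normals vanish.}
With $\zeta=0$, inequality \eqref{master} gives
\[\re\ell(\vartheta_je^{r\sigma\psi})\le C(1+r^2)\]
for $j=0$. For $j\ge1$, the integral curve of the field \eqref{Xj} through $w_0$ is differentiable in $H^1$ and stays in $S'$ for small times of either sign. Thus $\re\ell$ vanishes on this field at $w_0$. Since $\|\lambda\|_{H^1}$ is bounded in $r$, the displayed inequality also holds for $j\ge1$. By Lemma \ref{l:landau}, all the functions $\vartheta_j\psi^k$ belong to $\mathcal T$. In particular, $\ell(\lambda^{-1}\vartheta_0)=0$.

Next, divide \eqref{master} by $r^2$ and let $r\to\infty$. This gives $\re\ell(\sigma^3\psi'^2\zeta)\le C_1$ for every even $\zeta\in\mathcal T$. We may multiply $\zeta$ by any complex number, so $\psi'^2\zeta\in\mathcal T$. By Lemma \ref{l:dense}, $\mathcal T$ contains all functions that vanish on $\Sigma$. Every normal therefore has the form $\ell=\sum_{x\in\Sigma}c_x\delta_x$.

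Finally, take $r=0$ in \eqref{master}. It shows that $\re\sum_xc_x\sigma\zeta''(x)$ is bounded above over all even $\zeta$ that vanish on $\Sigma$ and satisfy $\|\zeta\|_{C^1}\le1$. Let $\omega$ be a symmetric bump function with $\omega(0)=1$. For $x_0\in\Sigma$ and $z\in\CC$, the function
\[\zeta(x)=z(x-x_0)^2\,\omega\big((x-x_0)/\delta\big)\]
is admissible when $\delta$ is small. Its second derivative equals $2z$ at $x_0$ and vanishes on the rest of $\Sigma$. Since $z$ is arbitrary, $c_{x_0}=0$. Hence $\ell=0$.

\medskip\noindent\emph{Step 5. Conclusion.}
We have shown that every even $v$ belongs to $S'$. So $S$ contains every configuration that avoids $-n$. Such configurations are dense in $\cM$: the curve $\tilde u=\mathsf R^{-1}u$ has finite length, so arbitrarily small constant rotations move it off $(0,0,-1)$. Thus $S=\cM$.

Now let $O$ be open and nonempty. By Theorem \ref{t:mix}, $P_k(n,O)>0$ for some integer $k$. By the Feller property, $P_k(\cdot,O)$ is bounded below on a neighbourhood of $n$. As in the proof of Theorem \ref{t:mix}, this neighbourhood is reached in one step with probability bounded below on each $\cM_R$. Lemma \ref{l:rec} with $U=V$ completes the proof.
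\end{proof}

\section{Applications}\label{s:appl}

In this section we restore the parameter $\varepsilon$.

\subsection{Magnetisation reversal in a ferromagnetic needle}
Take $f(y)=(0,y_2,y_3)$ and $\beta>0$. The constant configurations $(\pm1,0,0)$ are then asymptotically stable for the equation without noise \cite[Section 7]{BGJ}. Let $B_\pm$ be disjoint open balls in $\cM$ centred at them. A passage from one ball to the other is a \emph{reversal}.

\begin{corollary}
Assume {\rm(H1)--(H3)}, and assume that there is no trap. From every initial state, the solution almost surely undergoes infinitely many reversals. The waiting time for a reversal has an exponential tail, uniformly over initial states in $B_+\cup B_-$. Moreover,
\[\liminf_{t\to\infty}\PP(M^u_t\in B_\pm)\ge\mu(B_\pm)>0,\qquad u\in\cM .\]
The assumptions hold, for all $\alpha,\beta,L>0$, in each of the following cases:
\begin{enumerate}
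\item $N=1$, $h_1=(2+\cos(\pi x/L))(1,1,0)$ and $0<\varepsilon<\pi^2/(18\alpha L^2)$;
\item $N=3$, $h_j=(2+\cos(\pi x/L))\mathbf e_j$ with $(\mathbf e_j)$ the standard basis, and any $\varepsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conclusions follow from Theorems \ref{t:mix} and \ref{t:supp} and the Markov property, since $V$ is bounded on $B_\pm$. In both examples (H1) holds and $Q_1\neq0$. In (1) we have $\Lambda=36$. The only candidates for a trap are $\pm(1,1,0)/\sqrt2$, and they are not stationary. In (2) we have $\Lambda=0$, and no unit vector is parallel to all three profiles.
\end{proof}

\begin{remark}\label{r:hyp}
Among cosine polynomials $h_1$ of degree at most $m$, where $m\ge1$, almost every one satisfies (H1) and (H2) and has no trap. Indeed, (H1) holds unless the constant coefficient lies on a certain curve in $\R^3$. Condition (H2) holds if $Q_1\ne0$. There is no trap if $h_1\times(h_1''-\beta f(h_1))\neq0$ at $x=0$. The last two expressions are nonzero polynomials in the coefficients.

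Condition (H2) cannot simply be dropped. Suppose that all profiles have period $2L/q$ for an integer $q\ge2$, as constant profiles do. Solving on $(0,L/q)$ and reflecting, we see that the configurations whose even extension has this period form a proper closed invariant set. Then Theorems \ref{t:mix} and \ref{t:supp} cannot both hold. Our results do not cover the case in which the Gram matrix has such a period but the profiles do not.
\end{remark}

\subsection{Noise in the precession term}\label{s:prec}
The question in \cite{Gu} was posed for the equation
\begin{equation}\label{prec}
dM=G(M)\mathcal H(M)\,dt+\sqrt\varepsilon\,a(x)\,M\times\circ\,dW,\qquad M_x|_{\partial\cO}=0,
\end{equation}
where $W$ is three-dimensional and $a$ is a nonconstant real function. It has a unique adapted solution with paths in $L^\infty(0,T;\HH^1)\cap L^2(0,T;D(A))$; see \cite{GH} and \cite[Section 3]{Gu}. The paths are continuous in $\cM$, because $\Gamma^{-1}M\in\cY$. For monotone $a$, the brackets of the noise fields alone are enough, as in ensemble control of the Bloch equations \cite{BCR}.

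\begin{theorem}
Let $a$ be even and positive, with $a'\neq0$ on $(0,L)$. Then the conclusions of Theorems \ref{t:mix} and \ref{t:supp} hold for \eqref{prec}, for all $\varepsilon,\alpha,L>0$ and $\beta\ge0$.
\end{theorem}

\begin{proof}
The noise fields $X_j(u)=\sqrt\varepsilon\,a\,u\times\mathbf e_j$ are even and conformal. Along their flows, the right-hand side of \eqref{second} is replaced by $O(1+|u_x|)$. So \eqref{energy} holds for every $\varepsilon$. The rest of Sections \ref{s:prel} and \ref{s:path}, Steps 1, 2 and 5 of the proof of Theorem \ref{t:horm}, and Lemma \ref{l:irr}(a) use no other property of the noise.

The iterated brackets of the $X_j$ span all fields $a^k\,u\times v$ with $k\ge1$ and $v\in\R^3$. By the Stone--Weierstrass theorem, the functions $a'a^k$, $k\ge0$, span a dense subspace of $L^2$. Hence the polynomials in $a$ are dense in $H^1$, and so are their products with $a$. The Lie algebra generated by the $X_j$ is thus dense, in the $H^1$ norm, in the space of fields $u\times b$ with $b\in\HH^1$.

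By Step 2 of the proof of Theorem \ref{t:horm}, all these fields are null. So $\tilde p=0$, and Theorem \ref{t:horm} holds for \eqref{prec}. By Lemma \ref{l:irr}(a) and the Lie product and commutator formulas in the Banach algebra $H^1(\cO;\R^{3\times3})$, the closed set $S(u)$ is invariant under the flows of all these fields. Any two uniformly close configurations are joined by such a flow, and $\cM$ is connected. Therefore $S(u)=\cM$ for every $u$.

The proofs of Lemma \ref{l:contr} and Theorem \ref{t:mix} now apply with an arbitrary $n\in\cM$. Full support follows from $S(u)=\cM$, and the bound on hitting times follows from Lemma \ref{l:rec}.
\end{proof}

\end{document}
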